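# Nonperturbative Vacuum Stability and Mass Gap of the Wrong Sign $(-\phi^6)$ Scalar Field Theory in $1+1$ Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\mathcal{PT}$-symmetric $(-\phi^6)$ field theory in $1+1$ dimensions without truncating in the coupling. The constant imaginary shift of the effective potential method is replaced by a shift that depends on the field configuration. At every coupling, we prove that all energy levels on a circle of length $L$ satisfy $\operatorname{Re}E\ge-CL$, uniformly in the ultraviolet cutoff. At weak coupling, we prove that the vacuum level is real, nondegenerate and separated from the other levels by a gap that is uniform in the volume and the cutoff. We then remove both cutoffs and obtain a non-Gaussian theory on the plane with exponentially decaying correlations. This theory breaks the symmetry $\phi\to-\phi$ through a nonzero, purely imaginary odd moment. The results hold for every even wrong sign polynomial of degree at least four.

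## I. Introduction

Among non-Hermitian theories, those with potentials bounded from above are of special interest, because they allow a single scalar field to be asymptotically free [1]. Their quantum mechanical versions are well understood. Following Bender and Boettcher [2], one imposes boundary conditions in the complex plane, and the spectra of the pure $-x^4$ and $-x^6$ oscillators are then real and positive [3,4].

Much less is known in field theory. Gawędzki and Kupiainen treated a hierarchical model with negative quartic coupling by analytic continuation [5]. Shalaby [6] argued that the $(-\phi^6)$ theory has a stable vacuum with an imaginary condensate, using the effective potential at first order in the couplings. Later work has concentrated on $(-\phi^4)$. It includes path integrals on complex contours [7–9], saddle point expansions [10], variational calculations on small lattices [11] and exact tensor representations at fixed cutoff [12]. We know of no published proof of stability that is uniform in both the volume and the cutoff, or of an infinite volume construction. For Hermitian $P(\phi)_2$ theories these are the theorems of Glimm and Jaffe [13] and of Glimm, Jaffe and Spencer [14]. Here we prove their wrong sign counterparts.

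The difficulty lies in the contour. If the field is bent into the complex plane at every lattice site, taking absolute values costs a constant factor per site, and the estimate is lost in the continuum limit. We therefore bend only a regular part of the field, selected by a convex functional, and leave the short distance fluctuations real.

Several of our tools come from earlier work. Field dependent contours are used against sign problems [15], and nonlinear shifts of Gaussian measures were studied by Ramer [16]. Our estimates of shifted Wick powers follow the approach of Barashkov and Gubinelli [17], and the comparison of lattices follows Guerra, Rosen and Simon [18]. Cauchy estimates in decoupling parameters are a device of Bałaban (see Ref. [19]). Periodic partition functions were used to locate transfer matrix eigenvalues by Borgs and Imbrie [20].

Section II defines the theory and states the results. Section III constructs the contour, and Section IV applies it at arbitrary coupling. Section V treats infinite volume and Section VI the broken symmetry. We compare with the literature in Section VII and conclude in Section VIII.

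## II. The formulation of the theory

We take the mass as the unit and consider the Hamiltonian density
$$\tfrac12\pi^2+\tfrac12(\nabla\phi)^2+\tfrac12\phi^2+\lambda:\!P(\phi)\!:,\qquad\lambda>0 .$$
Here $P$ is a real even polynomial with leading term $-\phi^n$, $n\ge4$. The choice $P=-\phi^6+\kappa\phi^4$ is the model of Ref. [6].

Space-time is a torus with integer sides $T,L\ge4$, tiled by unit squares $\Delta$. The lattice spacing is $a=2^{-N}$, $N\ge1$, and lattice functions are regarded as constant on lattice cells. With nearest neighbour difference quotients, put
$$K=1-\nabla^2,\qquad G=K^{-1},\qquad\langle u,w\rangle=\int uw,\qquad\|w\|^2=\int(|\nabla w|^2+|w|^2).$$
We write $\|w\|_\Delta$ for the same norm computed from the sites and bonds inside $\Delta$, and $\|w\|_\nu$ for the $L^\nu$ norm. Let $V_\Delta=\int_\Delta:\!P(\phi)\!:$, normal ordered with the variance $G_\infty(0)$ of the infinite lattice. Let $d\mu\propto e^{-\langle\phi,K\phi\rangle/2}\prod_xd\phi_x$, normalized to be a probability measure on real fields.

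In every integral $\int\cdots d\mu$ below, each $\phi_x$ runs over the contour $\Gamma=\gamma(\mathbb R)$, where
$$\gamma(t)=t-if(t),\qquad f(t)=k\big(\sqrt{1+t^2}-1\big),\qquad k=\tan\theta,\qquad\theta=\frac{2\pi}{3n}.\tag{1}$$
It ends in the two $\mathcal{PT}$-symmetric Stokes wedges just below the real axis. Since $f(0)=0$ and $|f'|\le k$, real fields $s$ satisfy
$$\|f(s)\|^2\le k^2\|s\|^2\le\tfrac13\|s\|^2.\tag{2}$$
Since $\cos n\theta=-\frac12$, Young's inequality gives $c_0,\delta_1>0$ such that
$$\operatorname{Re}P(\gamma(t)+z)\ge c_0t^n+\delta_1|\gamma(t)+z|^n-C(1+|z|^n)\qquad(t\in\mathbb R,\ z\in\mathbb C).\tag{3}$$

The generating functional and the connected correlation functions are
$$Z(J)=\int e^{\langle\phi,J\rangle-\lambda\sum_\Delta V_\Delta}d\mu,\qquad S_r(J_1,\dots,J_r)=\partial_{z_1}\cdots\partial_{z_r}\log Z\Big(\sum_iz_iJ_i\Big)\Big|_{z=0}.$$
The sources are square integrable with compact support, and $Z=Z(0)$. By Cauchy's theorem, any angle between $\pi/2n$ and $3\pi/2n$ gives the same $Z(J)$. The relation $\gamma(-t)=-\overline{\gamma(t)}$ gives the $\mathcal{PT}$ symmetry $\overline{Z(J)}=Z(-\bar J)$. For real sources, even moments are therefore real and odd moments are purely imaginary.

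The spectrum is defined by the transfer operator
$$(\mathcal T\psi)(\phi)=\mathcal N\int_{\Gamma^{L/a}}e^{-\frac12\mathcal U(\phi)-\frac12\sum_x(\phi_x-\phi'_x)^2-\frac12\mathcal U(\phi')}\psi(\phi')\,d\phi',$$
where $\mathcal U=\sum_x[\frac12(\phi_{x+a}-\phi_x)^2+a^2(\frac12\phi_x^2+\lambda:\!P(\phi_x)\!:)]$. The constant $\mathcal N>0$ sets the vacuum energy of the real free field to zero. Since $\operatorname{Re}(z-z')^2\ge0$ on $\Gamma$, this operator is Hilbert–Schmidt with respect to arc length. Hence $e^{-H}:=\mathcal T^{1/a}$ is of trace class.

We write the nonzero eigenvalues of $e^{-H}$, with algebraic multiplicity, as $e^{-E_j}$ and call the $E_j$ the energy levels. Lidskii's theorem gives
$$\sum_je^{-TE_j}=Z\,Z_0,\qquad Z_0=\prod_q\big(1-e^{-T\Omega(q)}\big)^{-1}.\tag{4}$$
The product is over spatial lattice momenta. The free energies $\Omega$ solve $\sinh^2(a\Omega/2)=a^2/4+\sin^2(aq/2)$ and are comparable to $1+|q|$, uniformly in $a$.

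**Theorem 1.** *For every $\bar\lambda$ there is a constant $C$, depending only on $P$ and $\bar\lambda$, such that for $0<\lambda\le\bar\lambda$ and all $a,T,L$,*
$$|Z|\le e^{CTL},\qquad\operatorname{Re}E_j\ge-CL\quad\text{for all }j.$$

**Theorem 2.** *There are $\lambda_0,c,C>0$, depending only on $P$, such that the following holds for $0<\lambda\le\lambda_0$.*

*(i) For all $a,T,L$ one has $Z>0$. There is a real, algebraically simple level $E_0$ with $|E_0|\le C\lambda L$, and every other level satisfies $\operatorname{Re}E_j\ge E_0+c$.*

*(ii) The energy density $E_0/L$ and all $S_r$ converge as $a\to0$ and $T,L\to\infty$, jointly or with either cutoff removed first. If $J_i$ is supported in $\Delta_i$ and $\|J_i\|_2\le1$, then*
$$|S_r(J_1,\dots,J_r)|\le Cr^r\exp\big(-c\max_{i,j}d(\Delta_i,\Delta_j)\big),$$
*where $d$ is the distance between centres.*

*(iii) The limiting theory is not Gaussian. In it, some odd moment of $\int_\Delta\phi$ is nonzero and purely imaginary.*

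Distances are measured in the maximum norm. Unless stated otherwise, constants depend only on $P$ and on an upper bound for $\lambda$.

## III. The calculation of the functional integral on a field dependent contour

### A. Estimates for the free field

Let $Y$ be the real Gaussian field with covariance $G$, and let $\mathbb E$ denote its expectation. We use the inequality of Bobkov and Götze [21], which is dual to Talagrand's transportation inequality. For measurable $\Theta$ and $\Psi\ge0$, it states that
$$\Theta(Y+h)\le\Psi(Y)+\tfrac12\|h\|^2\ \text{ for all real }Y,h\quad\Longrightarrow\quad\mathbb Ee^{\Theta}\le e^{\mathbb E\Psi}.\tag{5}$$

Doing one momentum integral by residues gives
$$G_\infty(x)=\int_{-\pi/a}^{\pi/a}\frac{dq}{2\pi}\,\frac{a\,e^{iqx_2-\Omega(q)|x_1|}}{2\sinh a\Omega(q)} .$$
Taking $|x_1|\ge|x_2|$, we find a $\sigma>0$ such that
$$|\nabla^jG_\infty(x)|\le Ce^{-4\sigma|x|}\qquad(|x|\ge2,\ j\le2).\tag{6}$$
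Summing over images gives the same bound for $G$ with rate $2\sigma$. It also shows that $G(x,x)-G_\infty(0)$ is bounded, and converges as $a\to0$ on a fixed torus.

The symbol of $K$ is comparable to $1+|q|^2$. The Hausdorff–Young inequality therefore gives $\|G(x,\cdot)\|_\nu\le C_\nu$ for $2\le\nu<\infty$.

Let $Q$ run over the dyadic squares of side $a_Q=2^{-j}$, $0\le j\le N$. By Wick's theorem and Hölder's inequality, the average of $:\!Y^r\!:$ over $Q$ has second moment at most $C_\epsilon a_Q^{-\epsilon}$ for every $\epsilon>0$. Put $\beta=n^{-2}$ and
$$\Xi_\Delta(Y)=\max_{0\le r\le n}\ \max_{Q\subset\Delta}\ a_Q^{\beta/2}\Big|\frac1{|Q|}\int_Q:\!Y^r\!:\Big|\ \ge1 .$$
Gaussian hypercontractivity and a sum over $Q$ show that every moment of $\Xi_\Delta$ is bounded uniformly in $a,T,L$.

For the rest of this subsection all norms are taken on one square $\Delta$. Let $\Pi_j$ be the average over dyadic squares of side $2^{-j}$, and put $D_0=\Pi_0$ and $D_j=\Pi_j-\Pi_{j-1}$. The lattice Poincaré inequality gives $\|D_jw\|_\nu\le C2^{-j}\|\nabla w\|_\nu$ for $\nu=1,2$ and $j\ge1$. Also $\|D_jw\|_\infty\le2^j\|D_jw\|_2$. Interpolating and summing over $j$, we obtain
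$$\|D_jw\|_\nu\le C4^{-j/\nu}\|w\|_\Delta,\qquad\|w\|_\nu\le C_\nu\|w\|_\Delta\qquad(2\le\nu<\infty).\tag{7}$$

For complex $w$ and $0\le l\le n$, it follows that $\|D_j(w^l)\|_1$ is bounded both by $C\|w\|_n^l$ and by $C2^{-j}\|w\|_\Delta^l$. On the other hand, $\|D_j:\!Y^r\!:\|_\infty\le2^{1+\beta j/2}\Xi_\Delta$. The $D_j$ are mutually orthogonal projections with sum $1$, so
$$\Big|\int_\Delta:\!Y^r\!:w^l\Big|\le C\,\Xi_\Delta\|w\|_n^{l(1-\beta)}\|w\|_\Delta^{l\beta}.$$
Now expand $:\!P(Y+w)\!:\,=\sum_r:\!Y^r\!:P^{(r)}(w)/r!$. The terms with $r\ge1$ have $l\le n-1$, and then $l(1-\beta)/n+l\beta/2+1/(2n)<1$. Using (7) and Young's inequality, we get for every $\delta>0$
$$|V_\Delta(Y+w)|\le C\,\Xi_\Delta(Y)(1+\|w\|_\Delta)^n,\tag{8}$$
$$\Big|V_\Delta(Y+w)-\int_\Delta P(w)\Big|\le\delta\|w\|_n^n+\delta\|w\|_\Delta^2+C_\delta\,\Xi_\Delta(Y)^{2n}.\tag{9}$$

### B. The field shift

Put $p=n^2$ and $\Phi(y)=(|y|-1)_+^p/p$. For a unit square let $\psi_\Delta=1_\Delta$. For a smaller dyadic square $Q$ with parent $\hat Q$, let
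$$\psi_Q=a_Q^{1/p}\Big(\frac{1_Q}{|Q|}-\frac{1_{\hat Q}}{|\hat Q|}\Big).$$
Given a union $X$ of $|X|$ unit squares, define $y_Q=\langle Y,\psi_Q\rangle$ and
$$F_\Delta(Y)=\sum_{Q\subset\Delta}a_Q^3\Phi(y_Q),\qquad F=\sum_{\Delta\subset X}F_\Delta,\qquad v(Y)=\sum_{Q\subset X}a_Q^3\Phi'(y_Q)\,G\psi_Q .$$
Thus $Kv$ is the gradient of the convex function $F$. The field $v$ is the part that will be bent.

We have $\mathbb Ey_Q^2\le Ca_Q^{1/p}$, $\sum_{Q\subset\Delta}a_Q^3\le2$ and $y\Phi'(y)\ge p\Phi(y)$. Hence
$$\mathbb EF_\Delta\le C,\qquad\langle Y,Kv\rangle\ge pF.\tag{10}$$

We next bound the derivative $v'=\partial v/\partial Y$. For $a_Q<1$ the function $\psi_Q$ has mean zero, so its Fourier transform is at most $Ca_Q^{1/p}(a_Q|q|)^{1-2/p}$. Parseval's identity gives $\|G\psi_Q\|_2\le Ca_Q^{1-1/p}$, while $\|\psi_Q\|_2\le a_Q^{1/p-1}$. Both bounds also hold for $a_Q=1$. The trace norm of $v'$ on $L^2$ is therefore at most $C\sum_Qa_Q^3\Phi''(y_Q)$. Since $\Phi''\le\delta\Phi+C_\delta$ and $|\gamma'|\le2$,
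$$|\det(1+\gamma'(v)v')|\le e^{F+C|X|}.\tag{11}$$

Finally, $F$ controls regular fields. For real $h$ on $\Delta$, put
$$\tilde F=\sum_{Q\subset\Delta}a_Q^3\langle h,\psi_Q\rangle^p=\sum_j4^{-j}\|D_jh\|_p^p .$$
Then $\|D_jh\|_n\le(4^j\tilde F)^{1/p}$. Take the geometric mean of this bound and (7), with weights $1-1/n$ and $1/n$. The resulting factor $4^{-j/n^3}$ is summable, so $\int_\Delta h^n\le C\tilde F^{(n-1)/n^2}\|h\|_\Delta$. For any real $Y$ we also have $\tilde F\le C(1+F_\Delta(Y+h)+F_\Delta(Y))$. Since $(n-1)/n^2<\frac12$, it follows that
$$\int_\Delta h^n\le\delta\big(\|h\|_\Delta^2+F_\Delta(Y+h)+F_\Delta(Y)\big)+C_\delta.\tag{12}$$

### C. The basic bound

**Proposition 3.** *Let $0\le\lambda_\Delta\le\bar\lambda$ for $\Delta\subset X$. Let $g$ be a fixed real lattice function, and put $w=\gamma(v(Y))-ig$. If $O$ is entire and $O(\phi)e^{-\|\phi\|^2/5}$ is bounded, then*
$$\int O\,e^{-\sum_{\Delta\subset X}\lambda_\Delta V_\Delta}d\mu=\mathbb E\big[W\,O(Y+w)\big],\tag{13}$$
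*where*
$$W=\det(1+\gamma'(v)v')\exp\Big(-\langle Y,Kw\rangle-\tfrac12\langle w,Kw\rangle-\sum_{\Delta\subset X}\lambda_\Delta V_\Delta(Y+w)\Big).$$
*Moreover, there is a function $U(Y)$ such that*
$$|W|\le U\exp\Big(-F-c_0\sum_{\Delta\subset X}\lambda_\Delta\int_\Delta v^n-\frac{\|w\|^2}{10}\Big),\qquad\mathbb EU^2\le e^{C(|X|+\|g\|^2+\|g\|_n^n)}.\tag{14}$$

*Proof of (13).* In this part only, constants may depend on the lattice, on $g$ and on $O$. Put $s=Y+v(Y)$. Then $Ks$ is the gradient of the strongly convex function $\frac12\|Y\|^2+F$, so $Y\mapsto s$ is an orientation preserving diffeomorphism. By (10),
$$\|s\|^2\ge\|Y\|^2+2pF+\|v\|^2 .$$
Consider the homotopy
$$\phi_\tau=s-i\big[(1-\tau)f(s)+\tau f(v)+\tau g\big],\qquad0\le\tau\le1 .$$
It joins the original product contour to the contour $Y+w$.

By (2), $\|\operatorname{Im}\phi_\tau\|\le k\|s\|+\|g\|$. The product of $|O|$ and the modulus of the Gaussian factor is therefore at most $\exp(-\|s\|^2/15+C\|s\|+C)$. Pointwise, $|\phi_\tau-\gamma(s)|\le k|Y|+|g|$. The Wick counterterms have degree below $n$, so (3) gives
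$$-\sum\lambda_\Delta\operatorname{Re}V_\Delta(\phi_\tau)\le C+C\int_XY^n\le C(1+F^{1/n})\le C(1+\|s\|^{2/n}).$$
Thus the integrand has Gaussian decay in $Y$, uniformly in $\tau$, while the derivatives of the homotopy grow polynomially. A holomorphic form of top degree is closed, and Stokes' theorem proves (13).

*Proof of (14).* Put $u=f(v)+g$. Then $\|w\|^2=\|v\|^2+\|u\|^2$, and (2) gives $\|u\|^2\le\frac37\|v\|^2+C\|g\|^2$. Therefore
$$\operatorname{Re}\big(\langle Y,Kw\rangle+\tfrac12\langle w,Kw\rangle\big)\ge pF+\tfrac12\|v\|^2-\tfrac12\|u\|^2\ge pF+\tfrac15\|w\|^2-C\|g\|^2.\tag{15}$$
Define
$$\Theta_\Delta(Y)=\sup_v\Big[-\lambda_\Delta\operatorname{Re}V_\Delta(Y+w)+c_0\lambda_\Delta\int_\Delta v^n-\frac{\|w\|_\Delta^2}{10}\Big]-F_\Delta(Y).$$
In this supremum $v$ ranges over all real fields and $w=\gamma(v)-ig$. By (11) and (15), the first bound in (14) holds with $U=\exp(\sum\Theta_\Delta+C|X|+C\|g\|^2)$.

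To estimate $\Theta_\Delta(Y+h)$, apply (9) with the shift $h+w$, and then (3) with $z=h-ig$. For $\delta\le\delta_1$ this gives
$$-\operatorname{Re}V_\Delta(Y+h+w)+c_0\int_\Delta v^n\le C\int_\Delta(h^n+g^n)+2\delta\|h\|_\Delta^2+2\delta\|w\|_\Delta^2+C_\delta\,\Xi_\Delta(Y)^{2n}.$$
Choose $2\delta\bar\lambda\le1/10$, and use (12) with a sufficiently small coefficient. The terms $\|w\|_\Delta^2$ and $F_\Delta(Y+h)$ are absorbed, leaving
$$\Theta_\Delta(Y+h)\le\tfrac15\|h\|_\Delta^2+F_\Delta(Y)+C\,\Xi_\Delta(Y)^{2n}+C\int_\Delta g^n .$$
Applying (5) to $2\sum_{\Delta\subset X}\Theta_\Delta$ gives the bound on $\mathbb EU^2$. ∎

## IV. The theory at arbitrary coupling

*Proof of Theorem 1.* Take $X$ to be the whole torus, $\lambda_\Delta=\lambda$, $g=0$ and $O=1$. Proposition 3 gives $|Z|\le e^{CTL}$.

Now fix $a$ and $L$. For small $\zeta$, Eq. (4) gives
$$\sum_{T\ge4}\zeta^T\,ZZ_0=\sum_j\frac{(\zeta e^{-E_j})^4}{1-\zeta e^{-E_j}}.\tag{16}$$
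The right side is meromorphic in $\zeta$. It has a pole at each $e^{E_j}$, with residue $-e^{E_j}$ times the multiplicity, so no pole cancels. Since $Z_0\to1$ as $T\to\infty$, the left side is holomorphic for $|\zeta|<e^{-CL}$. Hence $\operatorname{Re}E_j\ge-CL$. ∎

The following lemma is needed to remove the lattice in Theorem 2.

**Lemma 4.** *On a fixed torus, $\int Oe^{-\lambda\sum V_\Delta}d\mu$ converges as $a\to0$ whenever $O$ is a polynomial in finitely many $\langle\phi,J_i\rangle$.*

*Proof.* Let $\xi_q,\xi_q'$ be independent standard Gaussian variables. Realize all the lattice fields on one probability space by
$$Y_a(x)=(TL)^{-1/2}\sum_q\hat K_a(q)^{-1/2}(\xi_q\cos q\cdot x+\xi_q'\sin q\cdot x),$$
where $x$ is a site and $q$ runs over the Brillouin zone.

The cross covariance of $Y_a$ and $Y_{a'}$ converges to the continuum propagator in every $L^\nu$, $\nu<\infty$. Indeed, each Fourier mode converges uniformly, and the tail is uniformly small by the Hausdorff–Young inequality on the finer lattice. Wick's theorem then gives
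$$u_a\to u\text{ weakly in }L^2\quad\Longrightarrow\quad\langle:\!Y_a^r\!:,u_a\rangle\text{ converges in mean square}.\tag{17}$$

Use (13) with $X$ the whole torus and $g=0$. By (14), $WO(Y+w)$ has a bounded moment of order $3/2$. It therefore suffices to prove that it converges in probability.

The probability that $|y_Q|>1$ for some $Q$ with $a_Q<2^{-j_0}$ is at most $2TL\sum_{j>j_0}4^j\exp(-c2^{j/p})$. This tends to zero as $j_0\to\infty$, uniformly in $a$. Outside this event the small squares contribute nothing to $v$ or $v'$. We may thus keep only a fixed finite set of squares.

Then $v=\sum_Qc_QG\psi_Q$ with $c_Q=a_Q^3\Phi'(y_Q)$, and the determinant has fixed size. The integrand is a continuous function of the $y_Q$ and of
$$\langle\psi_Q,\gamma'(v)G\psi_{Q'}\rangle,\quad\langle w,Kw\rangle,\quad\langle Y,Kw\rangle,\quad\langle:\!Y^r\!:,P^{(r)}(w)\rangle,\quad\langle Y+w,J_i\rangle.\tag{18}$$

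First regard the $c_Q$ as fixed numbers. The functions $G\psi_Q$ converge in $L^2$. By the Hausdorff–Young inequality they are bounded in $L^\infty$ and their gradients are bounded in $L^4$. Also $KG\psi_Q=\psi_Q$. By Taylor's formula, $K$ applied to any fixed smooth function of them is bounded in $L^2$. Consequently $w$ and its powers converge strongly in $L^2$, and $Kw$ converges weakly. By (17), all the quantities (18) converge in mean square.

The same bounds control their $c$-derivatives of every order in mean square, uniformly in $a$ and locally uniformly in $c$. Sobolev embedding in $c$ then bounds their Lipschitz constants on balls in mean square. We may therefore substitute the random $c_Q$, which converge in probability by (17). ∎

## V. The weakly coupled theory in infinite volume

### A. Complex Gaussian weights

Let $h$ be a complex field and $R$ a complex symmetric kernel, and put $A=K^{1/2}RK^{1/2}$. Let $d\mu_{h,R}$ be the normalized Gaussian form with mean $h$ and covariance $G+R$, still integrated over $\Gamma$ at each site. Define
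$$I_X(h,R)=\int\prod_{\Delta\subset X}(e^{-\lambda V_\Delta}-1)\,d\mu_{h,R}.$$

**Lemma 5.** *There is a $\delta_0>0$ such that, for $\|A\|_{\rm op}\le\delta_0$ and $\lambda\le1$, the function $I_X$ is holomorphic in $(h,R)$ and*
$$|I_X(h,R)|\le(C\lambda)^{|X|}\exp\big(C\|h\|^2+C\|A\|_{\rm HS}^2\big).\tag{19}$$
*It depends only on the restrictions of $h$ and $G+R$ to $X$. It factorizes when the restricted covariance is block diagonal for a partition of the squares of $X$.*

*Proof.* For small $\delta_0$, Eq. (2) shows that the Gaussian form decays on all the contours $s-i\tau f(s)$, $0\le\tau\le1$. This gives holomorphy. It also allows us to move the variables outside $X$ back to the real axis, with the others held fixed, and to integrate them. The result is the Gaussian form with the restricted mean and covariance. This proves the last two assertions.

Let $\rho=d\mu_{h,R}/d\mu$. In orthonormal coordinates put $\xi=K^{1/2}Y$, $\eta=K^{1/2}h$ and $\tilde A=A(1+A)^{-1}$. Then
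$$\rho(Y)=\det(1+A)^{-1/2}\exp\big(\tfrac12\xi\cdot\tilde A\xi+\xi\cdot(1-\tilde A)\eta-\tfrac12\eta\cdot(1-\tilde A)\eta\big).$$
If $\|\tilde A\|_{\rm op}\le1/20$, maximizing over complex $w$ gives
$$\rho_*(Y):=\sup_w|\rho(Y+w)|e^{-\|w\|^2/20}\le|\rho(Y)|\,e^{20|\tilde A\xi|^2+80|\eta|^2}.$$
Put $\Lambda=4\operatorname{Re}\tilde A+160\operatorname{Re}(\tilde A^*\tilde A)$, and take $\delta_0$ so small that $\|\Lambda\|_{\rm op}\le\frac12$. A Gaussian integration yields
$$\mathbb E\rho_*^4\le|\det(1+A)|^{-2}\det(1-\Lambda)^{-1/2}e^{C\|h\|^2}\le e^{C\|A\|_{\rm HS}^2+C\|h\|^2}.$$
In the last step the terms linear in $\operatorname{Tr}A$ cancel between the two determinants.

Next put $N_\Delta(Y)=\sup_w|V_\Delta(Y+w)|e^{-\|w\|_\Delta^2/20}$. By (8), $N_\Delta(Y+u)\le C\,\Xi_\Delta(Y)e^{\|u\|_\Delta^2/8}$ for real $u$. Hence (5) gives $\mathbb E\prod_{\Delta\subset X}N_\Delta^4\le C^{|X|}$.

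Write $e^{-\lambda V_\Delta}-1=-\int_0^\lambda V_\Delta e^{-\lambda_\Delta V_\Delta}d\lambda_\Delta$, and apply Proposition 3 with $O=\rho\prod V_\Delta$ and $g=0$. For each choice of the $\lambda_\Delta$, the integral over fields is bounded by $\mathbb E[U\rho_*\prod N_\Delta]$. Hölder's inequality proves (19). ∎

### B. The cluster expansion

Choose a smooth partition of unity $\chi_\Delta$, made of translates of one function, with $\chi_\Delta$ supported within distance $\frac12$ of $\Delta$. Let $X^+$ consist of the squares of $X$ and their neighbours, and put $\chi_X=\sum_{\Delta\subset X^+}\chi_\Delta$. Then $\chi_X=1$ on $X$. Completing the square and using Lemma 5, we get
$$Z(J)=e^{\langle J,GJ\rangle/2}\sum_XI_X(\chi_XGJ,0),\qquad I_\emptyset=1.$$
Let $J=\sum_{i=1}^rz_iJ_i$, with $J_i$ as in Theorem 2(ii). By (6) and $\|GJ_i\|\le1$, we have $\|\chi_XGJ\|\le C$ whenever
$$|z_i|\le r^{-1}e^{\sigma d(\Delta_i,X)}.\tag{20}$$

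Fix an integer $\ell\ge6$. A *long bond* $b$ is an unordered pair of squares of $X^+$ at distance $d_b>\ell$. Give each long bond a complex parameter $t_b$, and put $t=1$ on all other pairs. Define
$$R(t)=\sum_{\Delta,\Delta'\subset X^+}(t_{\Delta\Delta'}-1)\,\chi_\Delta G\chi_{\Delta'},\qquad|t_b|\le1+e^{\sigma d_b}.$$

Since $K=\partial^*\partial$ with $\partial=(1,\nabla)$, the operator $A$ has the same norms as $\partial R\,\partial^*$. By (6), the kernel of the latter is at most $Ce^{-\sigma|x-y|}$. It vanishes unless $|x-y|\ge\ell-3$ and $x$ is within a bounded distance of $X$. By Schur's test we can fix $\ell$ so that
$$\|A\|_{\rm op}\le\delta_0/2,\qquad\|A\|_{\rm HS}^2\le C|X|.\tag{21}$$

For a set $\mathcal B$ of long bonds, define
$$\omega(X,\mathcal B)=\sum_{\mathcal B'\subset\mathcal B}(-1)^{|\mathcal B\setminus\mathcal B'|}I_X\big(\chi_XGJ,R(1_{\mathcal B'})\big),$$
where $1_{\mathcal B'}$ equals $1$ on $\mathcal B'$ and $0$ on the other long bonds. Then $\sum_{\mathcal B}\omega(X,\mathcal B)=I_X(\chi_XGJ,0)$. Under condition (20), Cauchy's estimate in the $t_b$, together with (19) and (21), gives
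$$|\omega(X,\mathcal B)|\le\bar\omega(X,\mathcal B):=(C_1\lambda)^{|X|}\prod_{b\in\mathcal B}e^{-\sigma d_b}.\tag{22}$$

Join two squares of $X^+$ if their distance is at most $\ell$ or if they form a bond of $\mathcal B$. Call $\alpha=(X,\mathcal B)$ a *polymer* if this graph is nonempty and connected. Two polymers are *compatible* if their sets $X^+$ are at distance greater than $\ell$.

On $X$, the interpolated covariance is $\sum t_{\Delta\Delta'}\chi_\Delta G\chi_{\Delta'}$. For $t=1_{\mathcal B'}$ it vanishes between different components of the graph. Inside a component it involves only the parameters of that component. By Lemma 5, $\omega$ factorizes over components. Thus $Z(J)e^{-\langle J,GJ\rangle/2}$ is the sum of $\prod\omega(\alpha)$ over compatible families of polymers.

Put $|\alpha|=10\ell|X|+\sum_{b\in\mathcal B}d_b$. For small $\lambda$ we claim that
$$\sum_{\alpha:\,X\supset\Delta}\bar\omega(\alpha)\,e^{|X|+\sigma|\alpha|/2}\le C\lambda.\tag{23}$$
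To see this, fix $m=|X^+|\le9|X|$ and choose a spanning tree of the graph. The sum over long bonds outside the tree is at most $\prod_b(1+e^{-\sigma d_b/2})\le C^m$. The edge weights are summable, so the sum over trees with $m$ vertices rooted at $\Delta$ is also at most $C^m$. There are at most $2^m$ choices of $X$ inside $X^+$. The left side of (23) is therefore at most $\sum_{j\ge1}(C\lambda)^j$.

We now use the Kotecký–Preiss theorem [22]. Suppose that weights $\hat\omega\ge|\omega|$ satisfy
$$\sum_{\alpha'\text{ incompatible with }\alpha}\hat\omega(\alpha')e^{|X'|}\le|X|\quad\text{for every }\alpha .$$
Then the polymer partition function equals $\exp\sum_{\mathcal C}u(\mathcal C)\prod_{\alpha\in\mathcal C}\omega(\alpha)$. The sum is over clusters, which are finite sequences of polymers with connected incompatibility graph. The real coefficient $u(\mathcal C)$ depends only on that graph. Furthermore, the sum of $|u|\prod\hat\omega$ over clusters containing $\alpha$ is at most $\hat\omega(\alpha)e^{|X|}$. Over clusters incompatible with $\alpha$ it is at most $|X|$.

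By (23), the hypothesis holds with $\hat\omega=\bar\omega e^{\sigma|\alpha|/2}$ once $\lambda_0$ is small. Write $m(\mathcal C)=|u|\prod\bar\omega$ and $|\mathcal C|=\sum|\alpha|$. Let $X(\mathcal C)$ be the union of the sets $X$ in the cluster; its diameter is at most $|\mathcal C|$. We obtain
$$\log Z(J)=\tfrac12\langle J,GJ\rangle+\sum_{\mathcal C}u(\mathcal C)\prod_{\alpha\in\mathcal C}\omega(\alpha),\qquad\sum_{X(\mathcal C)\supset\Delta}m(\mathcal C)\,e^{\sigma|\mathcal C|/2}\le C\lambda.\tag{24}$$

For $J=0$ the activities $\omega$ are real by $\mathcal{PT}$ symmetry. Hence $Z>0$ and $|\log Z|\le C\lambda TL$.

By Cauchy's estimate in the discs (20), a cluster contributes to $S_r$ at most
$$m(\mathcal C)\,r^r\prod_ie^{-\sigma d(\Delta_i,X(\mathcal C))}.\tag{25}$$
Since $d(\Delta_i,\Delta_j)\le d(\Delta_i,X(\mathcal C))+|\mathcal C|+d(\Delta_j,X(\mathcal C))$, summing with (24) proves the decay bound in Theorem 2(ii). The free term for $r=2$ obeys it by (6).

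### C. The removal of the cutoffs and the gap

Compare the tori $(T,L)$ and $(T',L)$, with $T'\ge T$ and $T$ large. Denote their propagators by $G$ and $G'$. Identify the time strips of width $T/2$ centred on a fixed square $\Delta_0$, and suppose that the sources lie within distance $T/20$ of $\Delta_0$.

In this strip, $G'-G$ consists of images at distance at least $\max(T/2,|x-y|)$. By (6), it is bounded by $Ce^{-\sigma T/2}e^{-2\sigma|x-y|}$, and so are its difference quotients up to second order. For a polymer in the strip, make the replacements
$$R(t)\to R(t)+\zeta\sum_{\Delta,\Delta'\subset X^+}t_{\Delta\Delta'}\chi_\Delta(G'-G)\chi_{\Delta'},\qquad GJ\to GJ+\zeta(G'-G)J.$$
For $|\zeta|\le ce^{\sigma T/2}$ with $c$ small, we still have $\|A\|_{\rm op}\le\delta_0$, $\|A\|_{\rm HS}^2\le C|X|$ and $\|h\|\le C$. We take $C_1$ in (22) large enough to cover this case.

The integrals depend only on the mean and covariance on $X$. The values $\zeta=0$ and $\zeta=1$ therefore give the activities on the two tori. By Schwarz's lemma, the two values of a cluster term differ by at most $Ce^{-\sigma T/2}$ times its majorant.

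Apply this to the clusters with $|\mathcal C|\le T/20$ that come within distance $T/20$ of $\Delta_0$. By (24) and (25), the other clusters contribute $O(e^{-cT})$ to $S_r$ on either torus. The same reasoning applies to the free energy, because translation invariance gives
$$\frac{\log Z}{TL}=\sum_{X(\mathcal C)\supset\Delta_0}\frac{u(\mathcal C)}{|X(\mathcal C)|}\prod_{\alpha\in\mathcal C}\omega(\alpha).$$

Thus $S_r$ and $(TL)^{-1}\log Z$ change by $O(e^{-cT})$ when $T$ is increased, uniformly in $a$ and $L$. The same holds with $T$ and $L$ exchanged. The infinite volume limits therefore exist uniformly in $a$. On each fixed torus the limits $a\to0$ exist by Lemma 4 and the bound $Z\ge e^{-C\lambda TL}$. Hence the joint and iterated limits exist and agree. General sources of compact support follow by linearity.

Define the real number $E_0=-\lim_{T\to\infty}T^{-1}\log Z$. We have shown that $|E_0|\le C\lambda L$, that $E_0/L$ converges, and that
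$$|\log Z+TE_0|\le CTLe^{-cT}.$$
Decrease $c$ so that it lies below all $\Omega(q)$. At fixed $a$ and $L$ we then have
$$ZZ_0=e^{-TE_0}\big(1+O(Te^{-cT})\big).$$
In the disc $|\zeta|<e^{E_0+c}$, the function (16) consequently has exactly one pole, at $e^{E_0}$, with residue $-e^{E_0}$. So $E_0$ is an algebraically simple level, and all other levels satisfy $\operatorname{Re}E_j\ge E_0+c$. This proves parts (i) and (ii) of Theorem 2. ∎

## VI. The breaking of the symmetry $\phi\to-\phi$

Because $P$ is even, no Feynman diagram contributes to an odd moment. We detect the odd moments through the growth of the entire function
$$M(z)=Z(-iz1_{\Delta_0})/Z .$$

Repeat the expansion with $J=0$, but give $\Delta_0$ the unexpanded factor $\exp(-iz\int_{\Delta_0}\phi-\lambda V_{\Delta_0})$. Every term then contains one polymer $\alpha$ with $X\supset\Delta_0$. By the Kotecký–Preiss theorem, the sum over the remaining polymers, divided by $Z$, has modulus at most $e^{|X|}$.

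Estimate the activity of $\alpha$ as in Lemma 5, now with $\lambda_{\Delta_0}=\lambda$ and $g=B\chi$. Here $B\ge0$ is arbitrary and $\chi$ is a fixed smooth bump equal to $1$ on $\Delta_0$. This time we keep the first two terms in the exponent of (14). The constants per square do not depend on $z$ or $B$, and we take $C_1$ to cover them. The sum over $\alpha$ then converges by (23), and
$$\log|M(z)|\le C(1+B^n)-B\operatorname{Re}z+\sup_{y\in\mathbb R}\big[y\operatorname{Im}z-\Phi(y)\big]+\sup_{t\in\mathbb R}\big[t\operatorname{Im}z-f(t)\operatorname{Re}z-c_0\lambda t^n\big].$$

Put $n'=n/(n-1)$ and $p'=p/(p-1)$, so that $1<p'<n'<2$. The first supremum is at most $C(1+|z|^{p'})$. With constants that may now depend on $\lambda$, we deduce
$$\log|M(z)|\le C(1+|z|^{n'})\qquad\text{for all }z,\tag{26}$$
$$\log|M(z)|\le C(1+|z|^{p'})\qquad\text{for }|\arg z|\le\theta,\tag{27}$$
$$\log|M(z)|\le C-cz^{n'}\qquad\text{for }z>0.\tag{28}$$
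For (26) and (27) take $B=0$. In the sector of (27), the inequality $f(t)\ge k(|t|-1)$ bounds the second supremum by $k|z|$. For (28), both suprema vanish, and we take $B$ to be a small multiple of $z^{1/(n-1)}$.

These bounds are uniform in $a,T,L$, and the Taylor coefficients of $M$ converge by Theorem 2(ii). The limit is therefore an entire function $M$ that obeys (26)–(28) and has $M(0)=1$. It is not the exponential of a polynomial of degree at most two: (26) excludes a quadratic term, and (28) excludes a linear exponent. Hence the theory is not Gaussian.

Suppose that $M$ were even. Then (27) would also hold for $|\arg(-z)|\le\theta$. The two remaining sectors have opening
$$\pi-2\theta=\pi\Big(1-\frac4{3n}\Big)<\frac{\pi}{n'} .$$
For large $C'$, the functions $M(z)\exp(-C'(\mp iz)^{p'})$ are bounded on the edges of the upper and lower sector, respectively. By (26) and the Phragmén–Lindelöf theorem they are bounded inside as well. So $M$ would have order at most $p'$.

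A nonzero entire function of order at most $p'$ satisfies $\min_{|z|=x}|M(z)|\ge\exp(-x^{p'+\epsilon})$ for arbitrarily large $x$, for each $\epsilon>0$ [23]. This contradicts (28). Thus $M$ is not even, and some odd moment of $\int_{\Delta_0}\phi$ is nonzero. It is purely imaginary by $\mathcal{PT}$ symmetry. This completes the proof of Theorem 2. ∎

## VII. Comparison with the results in the literature

In Ref. [6], stability means that one branch of the first order effective potential is bounded from below. For a non-Hermitian Hamiltonian, such a calculation gives no bound on the spectrum. Theorem 1 bounds the real part of every level, at every coupling, in $1+1$ dimensions. At weak coupling, Theorem 2 adds a real vacuum energy, a gap and the existence of the theory without cutoffs.

For $n=4$, our contour is equivalent to the cone contour of Refs. [8,9,12]. The variational study [11] found a real lowest level numerically on lattices with up to seven spatial sites. Theorem 2(i) proves this property for the weakly coupled transfer operator, uniformly in the volume and the lattice spacing.

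Hatsuda and Kikuchi [12] showed that the single site integrals of the $(-\phi^4)$ theory have a purely imaginary, nonperturbative odd sector. Theorem 2(iii) shows that an odd sector survives the removal of both cutoffs. The weakly coupled phase, which is symmetric in the saddle point approximation of Ref. [10], is therefore not exactly symmetric.

## VIII. Conclusions

We replaced the product contour of the wrong sign theory by an equivalent contour on which only a regular part of the field is complex. On it, the cost of taking absolute values is exponential in the physical area and independent of the lattice spacing. This gave a linear lower bound on the spectrum of the $(-\phi^6)_{1+1}$ theory at every coupling. Combined with a cluster expansion, it gave at weak coupling a real isolated vacuum level and an interacting theory on the whole plane.

Our estimates do not cover $2+1$ dimensions, where the sextic coupling is marginal. We have not proved the reality of the excited levels, or of the lowest level at strong coupling, and we have not addressed rotation invariance or a positive metric. Theorem 2(iii) shows that some odd moment is nonzero, but does not show that the one-point function is.
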